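\documentclass[12pt]{amsart}

\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{a4wide}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\vol}{vol}

\begin{document}

\baselineskip=17pt

\title[Self-affine sets with interior points]
{Self-affine sets with interior points: an elementary proof and a
dimension-free bound}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $A_M$ be the attractor of the pair of maps $v\mapsto Mv\pm u$ of $\R^d$,
where the matrix $M$ is contracting and the vector $u$ is cyclic. Hare and
Sidorov proved that $A_M$ has interior points whenever $|\det M|\ge2^{-1/d}$.
We give a short self-contained proof, in which the topology of the earlier
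arguments is replaced by the computation of one determinant.

By a separate argument we also show that $|\det M|\ge\sqrt e/2$ suffices in
every dimension. This answers a question of the same authors.
\end{abstract}

\maketitle

\section{Non-empty interior}

Fix $d\ge2$, a real $d\times d$ matrix $M$ of spectral radius less than~1, and
a vector $u\in\R^d$ which is {\em cyclic} for $M$, meaning that
$u,Mu,M^2u,\dots$ span $\R^d$. The attractor of the iterated function system
$\{Mv-u,Mv+u\}$ is the compact set
\[
A_M=\left\{\sum_{k=0}^\infty a_kM^ku \;\middle|\; a_k\in\{\pm1\}\right\}.
\]
This section contains a complete proof of the following theorem of Hare and
Sidorov.

\begin{thm}[{\cite[Theorem~1.1]{HSmulti}}]\label{thm:main}
The set $A_M$ has non-empty interior provided that
\[
|\det M|\ge2^{-1/d}.
\]
This covers every $M$ whose eigenvalues all have modulus at least $2^{-1/d^2}$.
\end{thm}

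\begin{rmk}
It is asked in \cite[Remark~1.2]{HSmulti} whether a single constant less than~1
works for all $d$. We show that it does in Section~\ref{sec:free}, which is
not needed for Theorem~\ref{thm:main}.
\end{rmk}

Earlier work on the problem began in the plane. Dajani, Jiang and Kempton
\cite{DJK}, building on \cite{Gunturk}, treated diagonal matrices close to the
identity. Hare and Sidorov enlarged the range of eigenvalues in \cite{HS} and
dealt with general $2\times2$ matrices in \cite{HS2D}. In \cite{HSmulti} they
write $A_M$ as a sum of $d$ linear images of $A_{M^d}$. The latter set is
connected by a folklore lemma recorded in \cite[Section~2]{ShSo}, and hence
path connected by a lemma from \cite{OP}. They then apply the Jordan--Brouwer
separation theorem to a sum of $d$ paths, extending a planar argument of
V.~Kleptsyn. The last two steps can now be replaced by a theorem of Banakh,
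Jab\l o\'nska and Jab\l o\'nski on sums of continua \cite[Theorem~4]{BJJ}, which
rests on the Holszty\'nski--Lifanov theorem from dimension theory.

We keep the decomposition from \cite{HSmulti}, but we look for paths {\em near}
$A_{M^d}$ rather than in it. Such paths come from a direct induction, and they
are polygonal, so we can integrate along them. As a result, none of the
theorems just mentioned is required.

There are two auxiliary results. The statement of the first is known: it is due
to Chang \cite{Chang} for $d=2$ and is contained in the proof of
\cite[Theorem~4]{BJJ} in general. Our contribution is its proof. As usual,
$X+Y=\{x+y\mid x\in X,\ y\in Y\}$, and $e_1,\dots,e_d$ is the standard basis.
A {\em polygonal path} is a continuous piecewise linear map $[0,1]\to\R^d$.

\begin{lemma}\label{lem:sum}
Let $\gamma_1,\dots,\gamma_d$ be polygonal paths with
$\gamma_j(1)-\gamma_j(0)=e_j$, and let
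$S=\gamma_1([0,1])+\dots+\gamma_d([0,1])$. Then $S+\Z^d=\R^d$.
\end{lemma}

\begin{proof}
We claim that for every continuous $\Z^d$-periodic function $f$,
\begin{equation}\label{eq:identity}
\int_{[0,1]^d}f\bigl(\gamma_1(t_1)+\dots+\gamma_d(t_d)\bigr)
\det\bigl(\gamma_1'(t_1),\dots,\gamma_d'(t_d)\bigr)\,dt
=\int_{[0,1]^d}f(x)\,dx.
\end{equation}
Since $f$ is a uniform limit of trigonometric polynomials, it is enough to take
$f(x)=e^{2\pi i k\cdot x}$ with $k\in\Z^d$. This $f$ turns sums into products,
and the determinant is linear in each column, so the left-hand side equals
\[
\det(w_1,\dots,w_d),\qquad\text{where}\quad
w_j=\int_0^1f(\gamma_j(s))\,\gamma_j'(s)\,ds\in\C^d.
\]
If $k=0$, then $w_j=e_j$, and both sides of \eqref{eq:identity} equal~1.
If $k\ne0$, then
\[
2\pi i\,k\cdot w_j=f(\gamma_j(1))-f(\gamma_j(0))=0
\]
for each $j$. Thus the $w_j$ lie in a hyperplane, and both sides equal~0.

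Now apply \eqref{eq:identity} to $f(x)=\operatorname{dist}(x,S+\Z^d)$. The
left-hand side vanishes, whence $f\equiv0$. As $S+\Z^d$ is closed, it is all
of $\R^d$.
\end{proof}

From now on we use a norm on $\R^d$ for which $\|M\|<1$, and we write $\vol$
for Lebesgue measure. The second lemma applies the folklore volume argument
for connectedness (cf.\ \cite{ShSo}) to the finite approximations of the
attractor.

\begin{lemma}\label{lem:path}
Let $N$ be a $d\times d$ matrix with $\|N\|<1$ and $|\det N|\ge\frac12$. For
every $\eps>0$, the $\eps$-neighbourhood of $A_N$ contains a polygonal path
$\gamma$ with $\gamma(1)-\gamma(0)=2u$.
\end{lemma}

\begin{proof}
Let $K_0$ be the closed ball about $0$ of some radius $R>\|u\|/(1-\|N\|)$, and
put
\[
K_{n+1}=(NK_n-u)\cup(NK_n+u).
\]
The compact set $K_{n+1}$ lies in the interior of $K_n$: this holds for $n=0$
by the choice of $R$, and then for all $n$ because the maps $v\mapsto Nv\pm u$
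are homeomorphisms. Hence
\[
\vol K_{n+1}<\vol K_n\le2\vol(NK_n),
\]
so the two pieces $NK_n\pm u$ of $K_{n+1}$ must meet. By induction, any two
points of $K_n$ are joined by a polygonal path in $K_n$.

For $n\ge1$, the set $K_n$ contains two points which differ by $2u$. Moreover,
each of its points has the form $\sum_{k<n}a_kN^ku+N^nx$ with $a_k=\pm1$ and
$x\in K_0$, and so is within $2R\|N\|^n$ of $A_N$. It remains to take $n$ large.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Since $u$ is cyclic, $u,Mu,\dots,M^{d-1}u$ is a basis, and we may choose
coordinates in which $2M^{j-1}u=e_j$ for $1\le j\le d$. Put $N=M^d$, so that
$|\det N|\ge\frac12$. Grouping the terms of $\sum a_kM^ku$ by the residue of
$k$ modulo $d$ gives
\[
A_M=A_N+MA_N+\dots+M^{d-1}A_N.
\]
Given $\eps>0$, take $\gamma$ from Lemma~\ref{lem:path}. The paths
$\gamma_j=M^{j-1}\gamma$ satisfy the hypothesis of Lemma~\ref{lem:sum}, and
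every point of their sum $S$ is within $d\eps$ of $A_M$. Therefore every point
of $\R^d$ is within $d\eps$ of the closed set $A_M+\Z^d$. Since $\eps$ is
arbitrary,
\[
A_M+\Z^d=\R^d.
\]
By Baire's theorem, one of the translates $A_M+z$, $z\in\Z^d$, has an interior
point, and hence so has $A_M$.
\end{proof}

\begin{rmk}
Formula \eqref{eq:identity} is an instance of the classical change of variables
formula for a self-map of the torus of degree one, and deducing surjectivity
from such a formula is a familiar device; see, e.g., \cite{Lax}. No degree
theory is needed here, because for a sum of paths and an exponential $f$ the
variables separate.
\end{rmk}

\section{A dimension-free bound}\label{sec:free}

Put
\[
q=1+\frac1{2d-2},\qquad c_d=\frac{q^{d-1}}2<\frac{\sqrt e}2\approx0.8244.
\]

\begin{thm}\label{thm:free}
If $|\det M|\ge c_d$, then $A_M$ contains a neighbourhood of the origin.
Consequently, the condition $|\det M|\ge\sqrt e/2$ is sufficient for all $d$.
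\end{thm}

\begin{rmk}
We have $c_3=\frac{25}{32}<2^{-1/3}$ and $\sqrt e/2<2^{-1/4}$. Thus
Theorem~\ref{thm:free} is stronger than Theorem~\ref{thm:main} for every
$d\ge3$. It does not recover the case $d=2$, since $c_2=\frac34>2^{-1/2}$.
\end{rmk}

We shall find a convex set which is covered by its two images. Coverings of
this kind are a standard way to locate subsets of an attractor; see, e.g.,
\cite[Section~4]{ShSo}. To construct the set we use a transform which
Banaszczyk \cite{Ban} introduced for balancing vectors, and which also underlies
the recent work \cite{GFL} on the Koml\'os conjecture. We also need the
Brunn--Minkowski inequality (see \cite{Gardner}): for non-empty compact convex
sets $X,Y\subset\R^d$,
\[
\vol(X+Y)^{1/d}\ge(\vol X)^{1/d}+(\vol Y)^{1/d}.
\]

In this section we choose coordinates so that $u=e_d$. By a {\em body} we mean
a compact convex set $L=-L$ with non-empty interior. For a body $L$ and $s\ge0$,
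put
\[
L_s=(L-su)\cap(L+su),\qquad L^*=L_1+[-2u,2u].
\]
The set $L^*$ is Banaszczyk's transform of $L$. It is compact, convex and
symmetric, and it increases with $L$. Let $\ell(y)$ be the length of the chord
of $L$ parallel to $u$ which lies over $y\in\R^{d-1}$. Passing from $L$ to $L^*$
deletes the chords with $\ell<2$ and extends each of the others by~1 at both
ends. Hence
\begin{equation}\label{eq:cover}
L^*\subset(L-u)\cup(L+u)
\end{equation}
and
\begin{equation}\label{eq:volumes}
\vol L_s=\int\max(\ell(y)-2s,0)\,dy,\qquad \vol L^*=\vol L_1+4m,
\end{equation}
where $m$ is the $(d-1)$-dimensional measure of $\{y\mid\ell(y)\ge2\}$.

\begin{lemma}\label{lem:gain}
If $L$ is a body with $\vol L=q^d\vol L_1$, then $c_d\vol L^*\ge\vol L$.
\end{lemma}

\begin{proof}
By convexity, $L_{1-h}\supset(1-h)L_1+hL$ for $0<h<1$, so the Brunn--Minkowski
inequality gives
\[
\vol L_{1-h}\ge\bigl(1+h(q-1)\bigr)^d\vol L_1.
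\]
By \eqref{eq:volumes}, $(\vol L_{1-h}-\vol L_1)/h\to2m$ as $h\downarrow0$.
Therefore $2m\ge d(q-1)\vol L_1$, and
\[
\vol L^*\ge\bigl(1+2d(q-1)\bigr)\vol L_1=2q\vol L_1=c_d^{-1}\vol L.
\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:minimal}
The family $\mathcal L$ of bodies $L$ such that
\begin{equation}\label{eq:family}
ML^*\subset L\qquad\text{and}\qquad\vol L\le q^d\vol L_1
\end{equation}
has an element which is minimal under inclusion.
\end{lemma}

\begin{proof}
Since $\|M\|<1$ and $q>1$, all sufficiently large closed balls about $0$ belong
to $\mathcal L$.

Let $L\in\mathcal L$. By symmetry and convexity, its chord $[-ru,ru]$ through
the origin is at least as long as any parallel chord, and $r>1$ because
$\vol L_1>0$. Thus $\max(\ell-2,0)\le(1-1/r)\ell$, and \eqref{eq:volumes} and
\eqref{eq:family} yield $1-1/r\ge q^{-d}$. By convexity,
$(1-1/r)L\pm u\subset L$. It follows that $q^{-d}L\subset L_1\subset L^*$,
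whence $q^{-d}ML\subset L$. As $u\in L$, we see that every $L\in\mathcal L$
contains the convex hull of the vectors $\pm(q^{-d}M)^ju$, $0\le j<d$. This
hull has non-empty interior, since $u$ is cyclic.

Consequently, the intersection of a chain in $\mathcal L$ is a body. It
satisfies the first condition in \eqref{eq:family} because $L\mapsto L^*$ is
monotone. It satisfies the second because $L\mapsto L_1$ commutes with
intersections, and the volume of the intersection of a chain of compact sets is
the infimum of their volumes. Zorn's lemma completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:free}]
Let $L$ be a minimal element of $\mathcal L$. We claim that $ML^*=L$.
Otherwise $ML^*$ is a proper closed subset of the body $L$, so
$c_d\vol L^*\le\vol(ML^*)<\vol L$. Lemma~\ref{lem:gain} then shows that the
inequality in \eqref{eq:family} is strict. For $0<\eps<1$, consider the body
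\[
K=(1-\eps)L+\eps ML^*.
\]
We have $ML^*\subset K\subset L$, and so $MK^*\subset ML^*\subset K$. Also
$K\ne L$, since some linear functional has a smaller maximum on $ML^*$ than on
$L$. Finally, $K\supset(1-\eps)L$, so $K_1$ contains $(1-\eps)L_{1/(1-\eps)}$,
whose volume tends to $\vol L_1$ as $\eps\to0$ by \eqref{eq:volumes}. For small
$\eps$ we therefore have $\vol K\le\vol L<q^d\vol K_1$. Thus $K\in\mathcal L$,
contrary to the minimality of $L$.

It follows that $L^*=M^{-1}L$ is a bounded neighbourhood of the origin, and
\eqref{eq:cover} becomes
\[
L^*\subset(ML^*-u)\cup(ML^*+u).
\]
Iterating this inclusion, we obtain for each $x\in L^*$ signs $a_0,a_1,\dots$
such that $x-\sum_{k<n}a_kM^ku\in M^nL^*$ for all $n$. Letting $n\to\infty$
gives $x\in A_M$.
\end{proof}

\end{document}
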